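# Emptying or duplicating shared atoms: a sharp phase transition for overfitted nested mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

Nested mixtures with a finite set of shared atoms are usually fitted with more atoms than the data require, trusting a sparse Dirichlet prior to empty the extra ones. The Dirichlet parameter $b$ is chosen by the single-sample rule of Rousseau and Mengersen, $b<\zeta/2$, where $\zeta$ is the dimension of an atom. We show that this rule fails for grouped data and determine what replaces it. If the most widely shared true atom is used by $r$ distributional clusters, then for strongly identifiable kernels the posterior has a phase transition at an explicit value $b^*\in[\zeta/(2r),\zeta/r]$. Below $b^*$ it recovers atoms and weights at the parametric rate, up to logarithms. Above $b^*$ every extra atom becomes a copy of a most widely shared one. In both phases the partition of the groups is recovered, and we obtain the exact exponent of the marginal likelihood. When the atoms are shared widely enough, the threshold is exactly $\zeta/r$ without strong identifiability. This covers multivariate Gaussian kernels with a normal-Wishart prior, for which we also find the order of the threshold for every amount of sharing and overfitting.

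## 1 Introduction

When data come in groups, one often wants to know which groups behave alike and which subpopulations they have in common. Bayesian mixtures address both questions through dependent mixing measures. The hierarchical Dirichlet process (Teh et al., 2006) lets groups share observational clusters, and the nested Dirichlet process (Rodríguez et al., 2008) gathers whole groups into distributional clusters (DCs). Camerlenghi et al. (2019) showed that the latter cannot share an atom between two groups without making them identical, a defect removed by the common atoms model of Denti et al. (2023). D'Angelo and Denti (2024) then introduced the shared atoms nested (SAN) priors, in which all DCs place symmetric Dirichlet weights on the same $L$ atoms. A related finite construction for hierarchical mixtures is due to Colombi et al. (2023).

The number of atoms is unknown, so SAN models are deliberately overfitted, as in the sparse finite mixtures of Malsiner-Walli et al. (2016). The justification is a theorem of Rousseau and Mengersen (2011). For one sample and a strongly identifiable kernel with a $\zeta$-dimensional parameter, the posterior empties the extra components if $b<\zeta/2$, and does not if $b>\zeta/2$. D'Angelo and Denti adopt this rule. However, the theorem does not cover several weight vectors on common atoms. Nor does it cover their Gaussian kernel with unknown covariance, which is not strongly identifiable (Ho and Nguyen, 2016).

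Later work has not filled this gap. Alamichel et al. (2024) study the number of clusters in one sample, and Ascolani (2026) proves an emptying result for the Dirichlet process. Wang and Yang (2026) and Pham et al. (2026) describe the single-sample transition under variational inference. For grouped data, Nguyen (2016) and Catalano et al. (2022) give contraction rates under hierarchical Dirichlet processes. Closer to our problem, Gassiat and Rousseau (2014) and van Havre et al. (2016) give sufficient conditions for merging or emptying the states of a hidden Markov model. Hayashi (2021) relates the marginal likelihood of latent Dirichlet allocation to that of reduced rank regression, computed by Aoyagi and Watanabe (2005). To our knowledge, no emptying threshold has been established for shared atoms models.

In this paper we find that threshold. Sharing changes it by a factor of the order of the number of DCs involved, because an atom must be emptied separately in each DC, whereas one copy of an atom serves them all. As a result, no fixed $b$ works for all grouped data: emptying fails as soon as one atom is shared by more than $\zeta/b$ DCs.

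The paper is organized as follows. Section 2 introduces the model, the assumptions and the critical value. Section 3 states the results, and Section 4 discusses their limits. All proofs are in the Supplementary Material.

## 2 Overfitted shared atoms nested models

Consider $J$ groups of sizes $N_1,\dots,N_J$. We keep $J$ fixed and let $n\to\infty$, with each $N_j/n$ bounded away from zero and infinity. Given a kernel $p(\cdot\mid\theta)$, $\theta\in\Theta\subset\mathbb R^\zeta$, the SAN mixture is

$$
y_{i,j}\overset{ind}{\sim}f_j=\sum_{l=1}^L\omega_{l,S_j}\,p(\cdot\mid\theta_l),\qquad \theta_l\overset{iid}{\sim}H,\qquad \boldsymbol\omega_k\overset{iid}{\sim}\mathrm{Dirichlet}_L(b,\dots,b).
$$

The labels $S_j$ are independent of the atoms and weights, and induce a partition $\mathcal C$ of the groups. They are drawn from $\mathrm{GEM}(\alpha)$ probabilities in the finite-infinite SAN and from $\mathrm{Dirichlet}_K$ probabilities in the finite SAN.

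The true densities are $f^0_j=\sum_{l\le L_0}\omega^0_{l,S^0_j}\,p(\cdot\mid\theta^0_l)$. The $L_0<L$ true atoms are distinct interior points of $\Theta$. The $K_0$ true weight vectors are distinct, may contain zeros, and define a partition $\mathcal C_0$. We only require that $\mathcal C_0$ have positive prior probability, which holds for any fixed or random $\alpha$ and for any $K\ge K_0$. Put

$$
m=L-L_0,\qquad r_l=\#\{k:\omega^0_{l,k}>0\}\ge1,\qquad r=\max_l r_l,\qquad \bar r=\sum_l r_l .
$$

### 2.1 Assumptions on the kernel

**(A1)** Near each $\theta_l^0$, $H$ has a density bounded away from zero and infinity.

**(A2)** For some bounded measurable map $e$ into a separable Hilbert space, $\Phi(\theta)=\int e(y)p(y\mid\theta)\,dy$ extends to a real-analytic map on an open set $O\supset\overline\Theta$, and $\Phi(\theta)\to0$ as $|\theta|\to\infty$ in $\Theta$. Whenever $\sum_i\mathcal D_i\Phi(x_i)=0$ for distinct $x_i\in O$ and constant-coefficient differential operators $\mathcal D_i$, we have $\mathcal D_i\Phi(x_i)=0$ and $\mathcal D_i1=0$ for every $i$. The first partial derivatives of $\Phi$ are linearly independent at each $\theta^0_l$.

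**(A3)** There are balls $U_l$ centered at the $\theta^0_l$ on which $p$ is $C^2$ in $\theta$, and $\int F^2/\underline f_k<\infty$ for all $k$, where

$$
F=\sum_l\sum_{|\alpha|\le2}\sup_{\theta\in U_l}|\partial^\alpha_\theta p(\cdot\mid\theta)|,\qquad \underline f_k=\sum_l\omega^0_{l,k}\inf_{\theta\in U_l}p(\cdot\mid\theta).
$$

These three conditions are assumed throughout. Some results also use a version of strong identifiability.

**(SI)** At each $\theta_l^0$, there is no nonzero positive semidefinite matrix $A$ such that $\sum_{i,j}A_{ij}\partial_i\partial_j\Phi$ lies in the span of the first derivatives of $\Phi$.

Poisson kernels and Gaussian kernels with known covariance satisfy (A2), (A3) and (SI). By the *normal-Wishart model* we mean the $d$-variate Gaussian kernel with $\theta=(\mu,\Sigma)$, so that $\zeta=d(d+3)/2$, under a normal-Wishart prior on $(\mu,\Sigma^{-1})$. For this model we assume that

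$$
\text{for all }k,l\text{ there is }l'\text{ with }\omega^0_{l',k}>0\text{ and }\Sigma^0_l\prec2\Sigma^0_{l'}. \tag{1}
$$

This is automatic if all true weights are positive or all true covariances are equal. The normal-Wishart model satisfies (A1)–(A3), with no truncation of the parameter space, but it violates (SI). These claims are verified in Section A.1.

### 2.2 Two ways of using the extra atoms

Let $\bar\omega_l=\max_j\omega_{l,S_j}$, and set $\omega^0_{l,k}=0$ for $l>L_0$. Below, an event holds *asymptotically* if its posterior probability tends to one in probability.

- The posterior **empties** the extra atoms if, for some $A$, asymptotically $\mathcal C=\mathcal C_0$ and, after relabeling,
$$
\max_{l\le L_0}|\theta_l-\theta_l^0|+\max_{l\le L,\,j\le J}|\omega_{l,S_j}-\omega^0_{l,S_j^0}|\le n^{-1/2}(\log n)^A .
$$
- It **duplicates** if, for every $\delta>0$ and some $A$, the following hold asymptotically. First, $\mathcal C=\mathcal C_0$ and $\min_{l\le L}\bar\omega_l\ge(\log n)^{-A}$. Second, after relabeling, $|\theta_l-\theta^0_l|<\delta$ for $l\le L_0$, and each remaining atom is within $\delta$ of a true atom shared by $r$ DCs.
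- It **fails to empty** if, for some $\delta>0$, asymptotically more than $L_0$ atoms have $\bar\omega_l>n^{-1/2+\delta}$.

The critical value is

$$
b^*=b^*(m,r)=\frac{m\zeta+c_{m,r}}{2mr},\qquad c_{m,r}=\min_{0\le\rho\le\min(m,\zeta)}\big\{(m-\rho)(\zeta-\rho)+(r-1)\rho\big\}, \tag{2}
$$

with $\rho$ an integer. The number $c_{m,r}$ is the codimension of the set of pairs of matrices, of sizes $(r-1)\times m$ and $m\times\zeta$, whose product vanishes. It is twice the coefficient of Aoyagi and Watanabe (2005) for that problem.

To see where (2) comes from, let $\varepsilon=n^{-1/2}$. Emptying $m$ atoms in the $r$ DCs that use a given true atom has prior probability of order $\varepsilon^{brm}$. Placing them within $\sqrt\varepsilon$ of that atom has probability $\varepsilon^{m\zeta/2}$. The $r$ weighted means of the copies must then agree, which costs a further $\varepsilon^{c_{m,r}/2}$. The two costs are equal at $b=b^*$. The work lies in showing that no other configuration does better, including those that mix scales or approach the faces of the simplex, where the Dirichlet density is unbounded.

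The following facts are immediate from (2):

- $\min(m\zeta,r-1)\le c_{m,r}\le m\min(\zeta,r-1)$, so $\zeta/(2r)\le b^*\le\zeta/r$.
- $b^*=\zeta/r$ if and only if $r\ge m+\zeta$.
- $b^*$ is nonincreasing in $r$, since each term of the minimum contributes a constant plus a nonnegative multiple of $1/r$.

## 3 Posterior asymptotics

Let $Z_n$ be the marginal likelihood divided by the true likelihood, and put

$$
\kappa_0=\zeta L_0+\bar r-K_0+b(K_0L-\bar r),\qquad \kappa=\kappa_0-mr\,(b-b^*)_+ .
$$

### 3.1 The phase transition

**Theorem 3.1.** *Suppose that one of the following holds:*

*(a) the kernel satisfies (SI);*

*(b) $r_l\ge m+\zeta$ for all $l$;*

*(c) the model is normal-Wishart and $r\ge2m\zeta$.*

*Then the posterior empties the extra atoms if $b<b^*$, and duplicates if $b>b^*$. Moreover, for every $b>0$,*

$$
\log Z_n=-\frac\kappa2\log n+O_P(\log\log n).
$$

*In cases (b) and (c), $b^*=\zeta/r$.*

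For $r=1$, case (a) returns the value $\zeta/2$ of Rousseau and Mengersen. For $r\ge2$ the threshold is strictly smaller, except when $r=2$ and $m=\zeta=1$. Under (SI), the choice $b<\zeta/(2J)$ is safe whatever the truth.

There is no intermediate phase in which only some extra atoms are emptied. Above $b^*$, the atoms that get copied are the most widely shared ones, which are precisely those a shared atoms model is meant to detect. The clustering of the groups remains correct, so it gives no warning of the failure.

In the terminology of Watanabe (2009), $\kappa/2$ is the learning coefficient. Case (b) shows that enough sharing makes it independent of the higher-order singularities of the kernel. In particular, it gives the exact coefficient for Gaussian mixtures with unknown covariances in any dimension.

### 3.2 General kernels

**Theorem 3.2.** *Under (A1)–(A3) alone, the posterior empties the extra atoms if $b<\min_l c_{m,r_l}/(mr_l)$, and fails to empty them if $b>b^*$.*

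Table 1 evaluates both bounds for the dimensions of the Spotify analysis of D'Angelo and Denti (2024), where $\zeta=9$, $L=35$, and 21 observational clusters and 20 DCs were found. Taking $m=14$, their value $b=0.05$ is safe if every atom is shared by at least two of the 20 DCs. The uniform prior $b=1$ passes the single-sample rule by a wide margin, yet fails once an atom is shared by seven DCs.

| $r$ | 2 | 5 | 10 | 20 | 30 |
|---|---|---|---|---|---|
| emptying below | 0.321 | 0.514 | 0.550 | 0.436 | 0.300 |
| failure above ($b^*$) | 2.411 | 1.157 | 0.725 | 0.443 | 0.300 |

*Table 1: Bounds of Theorem 3.2 for $\zeta=9$, $m=14$ and $r_l\equiv r$. The single-sample rule gives $4.5$.*

### 3.3 Gaussian kernels with unknown covariance

When $m$ is large compared with $r$, the failure of (SI) matters, because narrower Gaussians can be combined to imitate a wider one. The threshold then decreases with $m$ as well.

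**Theorem 3.3.** *In the normal-Wishart model, let*

$$
B=\frac1r\min\Big\{1,\Big(\frac rm\Big)^{1/(d+1)}\Big\}.
$$

*There is a constant $C_d$, depending only on $d$, such that the posterior empties the extra atoms if $b<B/C_d$ and fails to empty them if $b>C_dB$.*

## 4 Discussion

The Dirichlet parameter of an overfitted shared atoms model must be scaled to the number of DCs that share an atom. The same conclusion holds for hierarchical finite mixtures in which every group has its own weights. The proofs apply with the partition fixed at singletons and $K_0=J$, since distinctness of the true weight vectors is used only to identify the partition.

Some questions remain open. We keep $J$ fixed and do not describe the posterior at $b=b^*$. For Gaussian kernels with little sharing, we obtain the order of the threshold but not its exact value. Condition (1) excludes DCs whose tails are much lighter than those of an atom they do not use.

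Finally, our results concern the exact posterior. A formal count of the terms in the evidence lower bound suggests that the mean-field threshold is $(\zeta+r)/(2r)$, which reduces to that of Wang and Yang (2026) for $r=1$ and always exceeds $1/2$. We have not proved this. If it is correct, variational and exact inference select different numbers of atoms whenever $\zeta/r<b<1/2$.

---

# Supplementary Material

Constants $C$ may depend on the model and the truth, but not on $n$ or $\varepsilon$. Constants $C_d$ depend only on $d$. We write $X\lessapprox Y$ for $X\le C|\log\varepsilon|^CY$, and $\Pi$ for the prior. The balls $U_1,\dots,U_{L_0}$ are open, disjoint and fixed, but as small as needed, and $U_0$ is the complement of their union. We put $v_l=\Phi-\Phi(\theta^0_l)$ and $\Phi^0_k=\sum_l\omega^0_{l,k}\Phi(\theta^0_l)$.

We use three classical results.

- *Curve selection* (Łojasiewicz, 1965). A point in the closure of a semianalytic set is the endpoint of an analytic arc that otherwise lies in the set.
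- *Sublevel estimate* (see Carbery et al., 1999). If $|g^{(j)}|\ge a$ on an interval, then $\{|g|\le\delta\}$ has length at most $C_j(\delta/a)^{1/j}$.
- *Steinitz's theorem* (1916). An interior point of the convex hull of a set in $\mathbb R^\nu$ is interior to the convex hull of at most $2\nu$ of its points.

## A Background

### A.1 Verification of the assumptions

For Gaussian kernels with density $\phi_d$, take $e(y)=\exp(-|\cdot|^2/2)\,\phi_d(\cdot\mid y,I)\in L^2(\mathbb R^d)$. Then

$$
\Phi(\mu,\Sigma)=\exp(-|\cdot|^2/2)\,\phi_d(\cdot\mid\mu,\Sigma+I).
$$

This map is analytic on $O=\{\Sigma+I\succ0\}$. It vanishes at infinity in $\Theta$ by dominated convergence.

Each $\mathcal D\Phi(x)$ is a polynomial multiple of $\Phi(x)$, and nonzero polynomial multiples of distinct Gaussians are linearly independent. If $\mathcal D\Phi(x)=0$, removing the weight and integrating gives $\mathcal D1=0$. The derivatives $\partial^\alpha_\mu\Phi$ are Hermite polynomials times $\Phi$, so they are linearly independent. The derivatives in $\Sigma$ are nonzero multiples of the second derivatives in $\mu$. This proves (A2). It also shows that (SI) holds for known covariance and fails for unknown covariance.

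Given $\delta>0$, on small enough balls the derivatives of $p$ on $U_l$ up to any fixed order are at most $C\exp\{-(1-\delta)y^\top(\Sigma^0_l)^{-1}y/2\}$. On $U_{l'}$ we have $p\ge C^{-1}\exp\{-(1+\delta)y^\top(\Sigma^0_{l'})^{-1}y/2\}$. Hence (1) implies (A3), even when $F$ includes derivatives up to any fixed order.

For the Poisson kernel take $e(y)=(s\mapsto s^y)\in L^2[0,1]$, so that $\Phi(\theta)=\exp\{\theta(s-1)\}$. The same argument gives (A2) and (SI). Condition (A3) follows from $\sum_y y^4a^y/y!<\infty$ for every $a>0$.

### A.2 An inverse inequality

The following is a first-order analogue of the inequality of Gassiat and van Handel (2014). It does not require (SI).

**Lemma A.1.** *Fix $k$ and let $D(G)=\|\int\Phi\,dG-\Phi^0_k\|$. Every probability measure $G$ on $\Theta$ with at most $L$ atoms satisfies*

$$
G(U_0)+\sum_l|G(U_l)-\omega^0_{l,k}|+\sum_l\Big\|\int_{U_l}v_l\,dG\Big\|\le C\,D(G).
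$$

*Proof.* Let $\tilde\Phi=(1,\Phi)$ and

$$
E(G)^2=G(U_0)^2+\sum_l\Big\|\int_{U_l}\tilde\Phi\,dG-\omega^0_{l,k}\tilde\Phi(\theta_l^0)\Big\|^2 .
$$

It suffices to prove $E\le CD$.

First let $G=\sum_iw_i\delta_{\theta_i}$, with $w\in[0,1]^L$ and the atoms in a fixed finite union of closed balls in $O$. Fix which $U_l$ contains each atom. Then $E^2$ and $D^2$ are analytic in $(w,\theta)$. If the inequality fails, the bounded semianalytic set $\{(w,\theta,s):D^2<sE^2,\ 0<s\le1\}$ has a limit point with $s=0$. Curve selection gives an analytic arc, with parameter $\tau$, along which $E>0$ and $D/E\to0$ as $\tau\downarrow0$.

Split $G-\sum_l\omega^0_{l,k}\delta_{\theta^0_l}$ into signed measures $\nu_x$, according to the limit $x$ of the atoms. Every Taylor coefficient in $\tau$ of $\int\tilde\Phi\,d\nu_x$ has the form $(\mathcal D_x1,\mathcal D_x\Phi(x))$. At the lowest order where one of these is nonzero, (A2) gives $\sum_x\mathcal D_x\Phi(x)\ne0$. Therefore $\|\int\tilde\Phi\,d\nu_x\|=O(D)$ for every $x$. This is trivially true if all coefficients vanish.

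If $x$ is not a true atom, then $\nu_x\ge0$, so its mass is $O(D)$. Atoms tending to $\theta^0_l$ eventually lie in $U_l$. Hence $E=O(D)$ along the arc, a contradiction.

Now take a sequence of probability measures with $E/D\to\infty$. Along a subsequence, $G=G'+G''$, where the atoms of $G'$ converge in $\overline\Theta$ and those of $G''$ tend to infinity. Since the total mass is one, the first part gives $G''(\Theta)\le CE(G')\le CD(G')$. Since $\Phi$ vanishes at infinity, $D(G)\ge D(G')-o(1)G''(\Theta)\ge D(G')/2$ eventually. Thus $E(G)\le E(G')+G''(\Theta)\le CD(G)$, again a contradiction. ∎

### A.3 From prior mass to the posterior

We follow the general strategy of Rousseau and Mengersen (2011) and compare prior masses. Tests based on mean embeddings (Gretton et al., 2012) avoid any compactness assumption.

Let $\varepsilon$ be the power of $1/2$ in $[n^{-1/2}\log n,\,2n^{-1/2}\log n)$. Let $\mathcal L_n$ be the likelihood ratio with respect to the truth, and

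$$
\mathcal E=\Big\{\max_j\Big\|\int e\,(f_j-f^0_j)\Big\|\le\varepsilon\Big\}.
$$

**Lemma A.2.** *(i) For any parameter sets $\mathcal B_n$,*

$$
\int_{\mathcal B_n}\mathcal L_n\,d\Pi=O_P\big(\Pi(\mathcal B_n\cap\mathcal E)+\exp\{-(\log n)^2/C\}\big).
$$

*(ii) If $\int(f_j-f_j^0)^2/f_j\le C/n$ for all $j$ on a set $\mathcal G_n$ of positive prior mass, then $\Pi(\mathcal G_n)/Z_n=O_P(1)$.*

*Proof.* (i) Let $\mathcal A$ be the event that in every group the sample mean of $e$ is within $\varepsilon/2$ of $\int ef^0_j$. By the bounded differences inequality, under any sampling density this sample mean is farther than $\varepsilon/2$ from its expectation with probability at most $\exp\{-(\log n)^2/C\}$. So $\mathcal A$ has true probability tending to one. Under any parameter outside $\mathcal E$, it has probability at most $\exp\{-(\log n)^2/C\}$. Apply Fubini's theorem and Markov's inequality to $1_{\mathcal A}\int_{\mathcal B_n}\mathcal L_n\,d\Pi$.

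(ii) On $\mathcal G_n$, the true expectation of $1/\mathcal L_n$ is at most $\prod_j(1+C/n)^{N_j}\le C$. By Jensen's inequality, so is the expectation of $\Pi(\mathcal G_n)/\int_{\mathcal G_n}\mathcal L_n\,d\Pi$. ∎

## B Upper bounds on the prior mass

### B.1 A small-ball inequality

**Lemma B.1.** *Let $z_1,\dots,z_{m'}$, with $m'\le m$, be independent and uniform on centered balls of $\mathbb R^\zeta$ with radii $1\le R_i\le C/\varepsilon$. Let $u_i$ be independent real variables, independent of $z$, with densities bounded by $2$. Put $\Delta(z)=\sup_a\mathbb P(|\sum_iu_iz_i-a|\le C\mid z)$. Then, for every integer $r\ge1$,*

$$
\mathbb E\,\Delta^{r-1}\lessapprox\prod_iR_i^{-c_{m,r}/m}.
$$

*Proof.* First note that, for integers $0\le\sigma\le m$ and $0\le\rho\le\min(\sigma,\zeta)$,

$$
(\sigma-\rho)(\zeta-\rho)+(r-1)\rho\ge\sigma c_{m,r}/m. \tag{S1}
$$

Indeed, the left side is affine in $\sigma$, with intercept $\rho(r-1-\zeta+\rho)$. If the intercept is nonnegative, the ratio of the left side to $\sigma$ is smallest at $\sigma=m$. Otherwise $\zeta-\rho>r-1$, so the left side is at least $(r-1)\sigma$, while $c_{m,r}\le(r-1)m$.

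Select vectors $z_{i_1},z_{i_2},\dots$ by taking at each step the one farthest from the span of those already selected. Stop when this distance is less than one. Suppose $h$ vectors are selected, the $j$-th at a distance in $[T_j,2T_j)$, where $T_j$ is a power of two. Put $T_j=1$ for $h<j\le\zeta$, so that $T_1\ge\dots\ge T_\zeta\ge1$. There are $O(|\log\varepsilon|^\zeta)$ possible values of $(h,(i_j),(T_j))$, and we fix one.

Condition on the coefficients of the unselected vectors. The sum $\sum_ju_{i_j}z_{i_j}$ has density at most $C/\prod_jT_j$ on its span. Thus $\Delta\le C/\prod_jT_j$.

To bound the probability of the selection, expose the selected vectors in order and then the others, using their Gram–Schmidt basis, completed arbitrarily.

- The $j$-th coordinate of an unselected vector $z_i$ is at most $2T_j$ in absolute value. This has conditional probability at most $C\prod_j\min(1,T_j/R_i)$.
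- For $z_{i_a}$, the coordinates $j<a$ are at most $2T_j$ and the others at most $2T_a$. This has conditional probability at most $C\prod_j\min\{1,\max(T_j,T_a)/R_{i_a}\}$.

For $s>0$, let $\rho(s)=\#\{j:\log T_j>s\}$ and $\sigma(s)=\#\{i:\log R_i>s\}$. Since $T_a\le R_{i_a}$, the first $\rho(s)$ selected vectors are among those counted by $\sigma(s)$. Write each factor above using $-\log\min(1,T/R)=\int_0^\infty1\{\log T\le s<\log R\}\,ds$. At level $s$, each of the other $\sigma(s)-\rho(s)$ vectors contributes $\zeta-\rho(s)$. So the selection contributes to $\mathbb E\Delta^{r-1}$ at most

$$
C\exp\Big[-\int_0^\infty\big\{(\sigma(s)-\rho(s))(\zeta-\rho(s))+(r-1)\rho(s)\big\}\,ds\Big].
$$

Conclude by (S1) and $\int_0^\infty\sigma(s)\,ds=\sum_i\log R_i$. ∎

### B.2 The atoms near one true atom

Cover $[0,1]$ by the *boxes* $(\gamma/2,\gamma]$, for $\gamma=1,\frac12,\dots,2\varepsilon$, and $[0,\gamma]$, for $\gamma=\varepsilon$. Write $\gamma=\varepsilon^{1-\lambda}$, and call $\lambda\in[0,1]$ the *level* of the box.

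Fix a true atom $l$. In this subsection only, write $U,v,r$ for $U_l,v_l,r_l$. For $m'\le m$, let $u_1,\dots,u_{m'}$ be independent and uniform on boxes of levels $\lambda_1,\dots,\lambda_{m'}$, and put

$$
Q(\lambda)=\int_{U^{m'+1}}\mathbb P\Big(\Big\|v(\theta_0)+\sum_{i=1}^{m'}u_iv(\theta_i)\Big\|\le C\varepsilon\Big)^{r}\,d\theta_0\cdots d\theta_{m'}.
$$

We call $\beta\ge0$ *admissible* for atom $l$ if, for each fixed $C$,

$$
Q(\lambda)\lessapprox\varepsilon^{\zeta+\beta\sum_i\lambda_i}
$$

uniformly in $m'$ and the levels. This notion does not involve $b$.

**Proposition B.2.** *The following values are admissible:*

*(i) $c_{m,r}/m$, for every kernel;*

*(ii) $(\zeta+c_{m,r}/m)/2$, under (SI);*

*(iii) $1/(2m)$ and $C_d^{-1}\min\{1,(r/m)^{1/(d+1)}\}$, in the normal-Wishart model.*

*Proof of (i).* Choose $t_1,\dots,t_\zeta$ dual to the first derivatives of $\Phi$ at $\theta^0_l$. Then $x(\theta)=(\langle t_a,v(\theta)\rangle)_a$ is a coordinate system on $U$, vanishing at $\theta_l^0$, with image in the unit ball. Write $x_i=x(\theta_i)$.

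Represent the $r$-th power by $r$ independent vectors $(u_{i,k})_i$. The constraints imply $|x_0+\sum_iu_{i,k}x_i|\le C\varepsilon$ for all $k$. The first of these confines $x_0$ to a set of volume $C\varepsilon^\zeta$. Subtracting it from the others gives

$$
Q\le C\varepsilon^\zeta\int\sup_a\mathbb P\Big(\Big|\sum_iu_ix_i-a\Big|\le C\varepsilon\Big)^{r-1}dx_1\cdots dx_{m'}, \tag{S2}
$$

where each $x_i$ ranges over the unit ball. Apply Lemma B.1 with coefficients $u_i/\gamma_i$, vectors $z_i=\varepsilon^{-\lambda_i}x_i$ and radii $R_i=\varepsilon^{-\lambda_i}$.

*Proof of (ii).* Project the vectors $\sum A_{ij}\partial_i\partial_j\Phi(\theta_l^0)$, for $A\succeq0$ of trace one, onto the orthogonal complement of the first derivatives. By (SI), the resulting compact convex set does not contain zero. Let $t$ be its point of least norm. Then $\langle t,v\rangle$ has zero gradient and positive definite Hessian at $\theta^0_l$, so it is at least $|x|^2/C$ on $U$.

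The constraint therefore forces $u_i|x_i|^2\le C\varepsilon$. Hence (S2) holds with $x_i$ restricted to the ball of radius $C\varepsilon^{\lambda_i/2}$. These balls have joint volume $C\varepsilon^{\zeta\sum\lambda_i/2}$. Now apply Lemma B.1 with $R_i=C\varepsilon^{-\lambda_i/2}$.

*Proof of (iii).* Order the levels as $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_i=0$ for $i>m'$. By (i) we may assume $\lambda_1>0$.

*Step 1: the largest level.* The vector $\partial^2\Phi/\partial\Sigma_{11}^2=\frac14\partial^4\Phi/\partial\mu_1^4$ is not in the span of the first derivatives. So some $\psi=\langle t,v\rangle$, viewed as a function of $x$, has zero gradient and nonzero Hessian at the origin. After rescaling $t$, its second derivative in some direction is at least one on a centered ball $V$. Take $U$ so small that $x(U)\subset V/(m+1)$.

Bound the $r$-th power in $Q$ by the first power. Fix $u$ and $x_2,\dots,x_{m'}$, and let $a=\sum_{i\ge2}u_ix_i$. The constraint implies $x_0=-a-u_1x_1+O(\varepsilon)$, and then

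$$
\psi(-a-u_1x_1)+u_1\psi(x_1)=\text{constant}+O(\varepsilon).
$$

As a function of $x_1\in V/(m+1)$, the left side has second derivative at least $u_1$ in the chosen direction. By the sublevel estimate, $x_1$ lies in a set of volume $C(\varepsilon/u_1)^{1/2}\le C\varepsilon^{\lambda_1/2}$. Thus $Q\le C\varepsilon^{\zeta+\lambda_1/2}$, and $1/(2m)$ is admissible.

*Step 2: the $r$ largest levels.* Let $Y=\lambda_1+\dots+\lambda_r$. We claim that

$$
Q\lessapprox\varepsilon^{\zeta+Y/2}. \tag{S3}
$$

For $r=1$ this is Step 1. For $r\ge2$, absorb the terms $i\ge r$ into the shift $a$ in (S2), and apply Lemma B.1 with $r-1$ in place of $m$. The claim follows because $c_{r-1,r}\ge r-1$ and $\lambda_1+\dots+\lambda_{r-1}\ge Y/2$.

*Step 3: the remaining levels.* Fix $\sigma$ with $r<\sigma\le m'$, and let $q=\lfloor(\sigma/r)^{1/(d+1)}/4\rfloor$.

If $q\ge1$, take $t_\alpha$ dual to the vectors $\partial_\mu^\alpha\Phi(\theta^0_l)$, $1\le|\alpha|\le q$, and put $\Psi=(\langle t_\alpha,v\rangle)_\alpha\in\mathbb R^\nu$. Here $\nu=\binom{q+d}{d}-1$, so $q^d/d!\le\nu\le(2q)^d\le\sigma/2$. If $q=0$, reset $q=\nu=1$ and let $\Psi$ be the first coordinate of $x$. In both cases,

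$$
\min\{r\nu,\ (\sigma-\nu+1)/q\}\ge r^{1/(d+1)}\sigma^{d/(d+1)}/C_d. \tag{S4}
$$

For every unit vector $a$, the function $a\cdot\Psi$ has a directional derivative of some order $j\in\{1,\dots,q\}$ that is bounded away from zero on $U$, uniformly in $a$. This follows by compactness, for $U$ small. By the sublevel estimate, for $\theta$ uniform on $U$, the vector $\Psi(\theta)$ is within $\delta\le1$ of a given proper subspace with probability at most $C\delta^{1/q}$.

Let $\delta=\varepsilon^{\lambda_\sigma/2}$. Examine $\theta_1,\dots,\theta_\sigma$ in turn. Keep $\theta_i$ if $\Psi(\theta_i)$ is farther than $\delta$ from the span of those already kept, and stop once $\nu$ are kept. There are two cases.

- If $\nu$ are kept, the sum of $u_i\Psi(\theta_i)$ over them has density at most $C(\varepsilon^{1-\lambda_\sigma}\delta)^{-\nu}$ in $\mathbb R^\nu$. The probability inside $Q$ is then at most $C\delta^\nu$.
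- Otherwise at least $\sigma-\nu+1$ are rejected. This has probability at most $C\delta^{(\sigma-\nu+1)/q}$.

In addition, the constraint forces $|x_0|\le C\varepsilon^{1-\lambda_1}$, and the two bounds above do not depend on $\theta_0$. Using (S4) and $\lambda_1\le Y$, we obtain

$$
Q\le C\varepsilon^{\zeta-\zeta Y+X/C_d},\qquad X=\max_{\sigma>r}\lambda_\sigma\, r^{1/(d+1)}\sigma^{d/(d+1)}. \tag{S5}
$$

If $X=0$, this already follows from (i).

*Step 4: conclusion.* By (S3) and (S5), $Q\lessapprox\varepsilon^{\zeta+E}$ with $E=\max(Y/2,\ X/C_d-\zeta Y)$. Then $Y\le2E$ and $X\le C_d(1+2\zeta)E$. Summing $\lambda_\sigma\le Xr^{-1/(d+1)}\sigma^{-d/(d+1)}$ over $r<\sigma\le m$ gives

$$
\sum_i\lambda_i\le Y+(d+1)(m/r)^{1/(d+1)}X\le C_d\max\{1,(m/r)^{1/(d+1)}\}\,E .
$$

This proves (iii). ∎

### B.3 All atoms and all distributional clusters

Condition on $\mathcal C=\mathcal C_0$. Define the cells $I_l=\{i:\theta_i\in U_l\}$ and their total weights $W_{l,k}=\sum_{i\in I_l}\omega_{i,k}$, for $0\le l\le L_0$. On $\mathcal E$, Lemma A.1 gives, for $l\ge1$,

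$$
W_{0,k}\le C\varepsilon,\qquad|W_{l,k}-\omega^0_{l,k}|\le C\varepsilon,\qquad\Big\|\sum_{i\in I_l}\omega_{i,k}v_l(\theta_i)\Big\|\le C\varepsilon. \tag{S6}
$$

In particular, $m_l=|I_l|-1\ge0$ for $l\ge1$ and large $n$.

For each pair $(l,k)$ with $\omega^0_{l,k}>0$, the *pivot* is the index $i^*\in I_l$ with the largest weight in DC $k$. For the other $i\in I_l$, let $u_{i,k}=\omega_{i,k}/\omega_{i^*,k}$, and let $\lambda_{i,k}$ be the level of its box. A *configuration* specifies the cells, the pivots and the boxes. There are $O(|\log\varepsilon|^C)$ configurations. The total level $\Lambda=\sum\lambda_{i,k}$ of a configuration satisfies

$$
0\le\Lambda\le\sum_lr_lm_l\le rm. \tag{S7}
$$

**Proposition B.3.** *Suppose $r_lb_-$ is admissible for atom $l$, for every $l$. Given $\mathcal C=\mathcal C_0$, the intersection of $\mathcal E$ with a configuration has prior probability $\lessapprox\varepsilon^{\kappa_0+(b_--b)\Lambda}$.*

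*Proof.* Given the atoms, the totals $(W_{l,k})_l$ are Dirichlet with parameters $b|I_l|$. They are independent of the within-cell proportions, which are independent across cells and DCs. The first two constraints in (S6) therefore have probability at most

$$
C\varepsilon^{\bar r-K_0+b(K_0L-\bar r-\sum_lr_lm_l)}. \tag{S8}
$$

Fix $(l,k)$ and its pivot. Since $\omega_{i^*,k}\ge1/C$, the third constraint gives

$$
\Big\|v_l(\theta_{i^*})+\sum_{i\ne i^*}u_{i,k}v_l(\theta_i)\Big\|\le C\varepsilon. \tag{S9}
$$

The ratios $u_{i,k}$ have joint density at most $C\prod_iu_{i,k}^{b-1}$. On a box with $\gamma>\varepsilon$, the function $u^{b-1}$ is at most $C\gamma^b$ times the uniform density. The box $[0,\varepsilon]$ has mass $C\varepsilon^b$, and changing $u$ within it alters (S9) by $O(\varepsilon)$. So, at the price of a factor $C\prod_i\gamma_{i,k}^b$ and a larger constant in (S9), the ratios may be taken independent and uniform on their boxes.

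Given the atoms, the $r_l$ DCs are independent. Apply Hölder's inequality, with all exponents equal to $r_l$, to the integral over the atoms in $I_l$. The contribution of cell $l$ is then at most

$$
C\prod_k\Big\{Q(\lambda_{\cdot,k})^{1/r_l}\prod_i\gamma_{i,k}^b\Big\}\lessapprox\varepsilon^{\zeta+br_lm_l+(b_--b)\sum_{i,k}\lambda_{i,k}},
$$

where $k$ ranges over the DCs using atom $l$. Different pivots cause no difficulty, because $Q$ integrates over all atoms of the cell. Multiply over $l$ and by (S8). ∎

## C Lower bounds on the marginal likelihood

**Proposition C.1.** *We have $1/Z_n=O_P(n^{(\kappa_0-brm+s)/2})$ for each of the following values of $s$:*

*(i) $s=brm$;*

*(ii) $s=b^*rm$;*

*(iii) $s=C_dBrm$, in the normal-Wishart model.*

*In particular, $1/Z_n=O_P(n^{\kappa/2})$.*

*Proof.* In this proof $\varepsilon=n^{-1/2}$. Assume $r_1=r$ and take $\mathcal C=\mathcal C_0$. Place one atom within $\varepsilon$ of each of $\theta^0_2,\dots,\theta^0_{L_0}$. The other $m+1$ atoms, denoted $\vartheta_0,\dots,\vartheta_m$, will lie in $U_1$. Require every cell total to be within $\varepsilon$ of its true value. The requirements on the $L_0-1$ atoms and on the totals have probability at least $C^{-1}\varepsilon^{\kappa_0-\zeta-brm}$.

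Let $w_{i,k}$ be the proportions within the first cell. It suffices to find a set of $(\vartheta,w)$, of probability at least $C^{-1}\varepsilon^{\zeta+s}$, on which

$$
\Big|\sum_iw_{i,k}\,p(\cdot\mid\vartheta_i)-p(\cdot\mid\theta^0_1)\Big|\le C\varepsilon F \tag{S10}
$$

for the $r$ DCs that use atom 1. Indeed, each fitted density is then within $C\varepsilon F$ of the true one and at least $\underline f_k/2$. So (A3) and Lemma A.2(ii) apply.

(i) Take $|\vartheta_0-\theta^0_1|\le\varepsilon$, the other atoms anywhere in $U_1$, and $w_{i,k}\le\varepsilon$ for $i\ge1$.

(ii) Write $\vartheta_i=\theta^0_1+\sqrt\varepsilon\,z_i$ and $u_{i,k}=w_{i,k}/w_{0,k}>0$, and index the $r$ DCs by $k=1,\dots,r$. Let $\rho$ attain the minimum in (2). The conditions

$$
\operatorname{rank}(z_1,\dots,z_m)=\rho,\qquad\sum_{i\ge1}(u_{i,k}-u_{i,1})z_i=0\ \ (k\ge2),\qquad z_0=-\sum_{i\ge1}u_{i,1}z_i
$$

define a nonempty smooth manifold in $(z,u)$, of codimension $(m-\rho)(\zeta-\rho)+(r-1)\rho+\zeta=c_{m,r}+\zeta$.

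The $\sqrt\varepsilon$-neighborhood of a compact piece of this manifold has volume at least $C^{-1}\varepsilon^{(c_{m,r}+\zeta)/2}$. There, the prior density of $(z,u)$ is at least $C^{-1}\varepsilon^{(m+1)\zeta/2}$. Moreover, $|\sum_iw_{i,k}(\vartheta_i-\theta_1^0)|\le C\varepsilon$ and $|\vartheta_i-\theta_1^0|^2\le C\varepsilon$, so Taylor's theorem gives (S10). The exponent is $\zeta+(m\zeta+c_{m,r})/2=\zeta+b^*rm$.

(iii) Let $q=\lfloor(m/r)^{1/(d+1)}\rfloor$. If $q<2$, then $B\ge1/(2r)$, and (ii) suffices because $b^*\le\zeta/r$.

Suppose $q\ge2$. Define polynomials $h_\alpha$ by $\exp(\eta^\top\xi+\xi^\top V\xi/2)=\sum_\alpha h_\alpha(\eta,V)\xi^\alpha$, for $\eta\in\mathbb R^d$ and $V$ symmetric. Let $t=\varepsilon^{1/q}$. By the heat equation and Taylor's theorem in $t$, uniformly for bounded $(\eta,V)$,

$$
p(\cdot\mid\mu_1^0+t\eta,\ \Sigma^0_1+t^2V)=\sum_{|\alpha|<q}t^{|\alpha|}h_\alpha(\eta,V)\,\partial^\alpha_\mu p(\cdot\mid\theta^0_1)+O(\varepsilon F),
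$$

where $F$ now includes derivatives up to order $q$. Let $h=(h_\alpha)_{1\le|\alpha|<q}\in\mathbb R^\nu$, so that $\nu\le q^d$.

The origin is interior to the convex hull of the range of $h$. Otherwise $a\cdot h\ge0$ everywhere for some $a\ne0$. But the $h_\alpha(\cdot,-I)$ are multiples of the Hermite polynomials, which are linearly independent and have mean zero under $N(0,I)$. This forces $a=0$.

Since $2\nu\le q^{d+1}\le m$, Steinitz's theorem gives $m+1$ points $(\eta_i,V_i)$ whose images under $h$ have the origin in the interior of their convex hull. The affine map $w\mapsto\sum_iw_ih(\eta_i,V_i)$ is then onto, and it vanishes at an interior point of the simplex. These properties persist, uniformly, in a small neighborhood of the chosen points. In that neighborhood, each DC satisfies $|\sum_iw_{i,k}h(\eta_i,V_i)|\le\varepsilon$ with probability at least $C^{-1}\varepsilon^\nu$, and this gives (S10).

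The atoms fall in the corresponding set with probability at least $C^{-1}t^{(m+1)d(d+2)}$. The total exponent is

$$
\frac{(m+1)d(d+2)}q+r\nu\le\frac{\{2d(d+2)+1\}\,m}q\le C_dBrm .
$$

This proves (iii). ∎

## D Proofs of the theorems

We return to the $\varepsilon$ of Section A.3. By Lemma A.2 and Proposition C.1, a sequence of sets $\mathcal B_n$ has vanishing posterior probability if

$$
\Pi(\mathcal B_n\cap\mathcal E)=o(n^{-\kappa/2}). \tag{S11}
$$

We call such sets *negligible*.

### D.1 The partition of the groups

**Lemma D.1.** *If $\Pi(\mathcal E\mid\mathcal C_0)\lessapprox\varepsilon^\kappa$, then $\Pi(\mathcal E\cap\{\mathcal C\ne\mathcal C_0\})\le C\varepsilon^{\kappa+\delta'}$ for some $\delta'>0$.*

*Proof.* The $\Phi^0_k$ are distinct by (A2). So on $\mathcal E$, for large $n$, the partition $\mathcal C$ refines $\mathcal C_0$. Suppose it splits true DC $k$ into $n_k$ blocks, with $n_{k'}\ge2$ for some $k'$. Then

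$$
\Pi(\mathcal E\mid\mathcal C)=\int\prod_kP_k(\theta)^{n_k}\,dH^{\otimes L},\qquad P_k(\theta)=\mathbb P\Big(\Big\|\sum_i\omega_i\{\Phi(\theta_i)-\Phi_k^0\}\Big\|\le\varepsilon\Big),
$$

where $\omega\sim\mathrm{Dirichlet}_L(b,\dots,b)$.

Let $M=\max_i\|\Phi(\theta_i)-\Phi^0_{k'}\|$. Write $\omega_i=g_i/\sum_jg_j$ with independent $\mathrm{Gamma}(b,1)$ variables. The event $\{\sum_jg_j\le1\}$ is independent of $\omega$ and has positive probability. On this event, the constraint confines the $g_i$ attaining $M$ to an interval of length $2\varepsilon/M$, given the others. Hence $P_{k'}\le C(\varepsilon/M)^{\min(b,1)}$. The region $M>\varepsilon^{1-\delta}$ thus contributes at most $C\varepsilon^{\delta\min(b,1)}\,\Pi(\mathcal E\mid\mathcal C_0)$.

If $M\le\varepsilon^{1-\delta}$, apply Lemma A.1 to each point mass $\delta_{\theta_i}$. It shows that all atoms lie within $C\varepsilon^{1-\delta}$ of one and the same true atom. For $L_0\ge2$ this leaves a cell empty, which is incompatible with $\mathcal E$. For $L_0=1$ it has probability at most $C\varepsilon^{(1-\delta)(m+1)\zeta}$, whereas $\kappa=\zeta+m\min(b,\zeta/2)<(m+1)\zeta$. Take $\delta$ small. ∎

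### D.2 The two phases

Let $b_-$ be as in Proposition B.3.

**Emptying for $b<b_-$.** Summing over configurations gives $\Pi(\mathcal E\mid\mathcal C_0)\lessapprox\varepsilon^{\kappa_0}\le\varepsilon^\kappa$. By Lemma D.1, $\{\mathcal C\ne\mathcal C_0\}$ is negligible.

Let $t=\varepsilon(\log n)^A$. A configuration with some $\gamma_{i,k}>t$ has $\varepsilon^\Lambda\le(\log n)^{-A}$. By Proposition B.3, these configurations are negligible for $A$ large.

In the others, (S6) and (S9) show that each pivot atom is within $Ct$ of its true atom. Each pivot weight is within $Ct$ of its true value, and all other weights are at most $Ct$. If some cell has two different pivots, then at least $L_0+1$ atoms are within $Ct$ of true atoms. Together with the constraints on the weights, this has prior probability at most $Ct^{\kappa_0+\zeta}$, which is negligible. What remains is the event that defines emptying.

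**Marginal likelihood when $b_-=b^*$.** By (S7) and Proposition B.3, $\Pi(\mathcal E\mid\mathcal C_0)\lessapprox\varepsilon^\kappa$ for every $b$. Lemma D.1 gives $\Pi(\mathcal E)\lessapprox\varepsilon^\kappa$. Lemma A.2(i) and Proposition C.1 then yield $\log Z_n=-(\kappa/2)\log n+O_P(\log\log n)$.

**Duplication for $b>b^*=b_-$.** Again $\{\mathcal C\neq\mathcal C_0\}$ is negligible. A configuration has mass $\lessapprox\varepsilon^{\kappa+(b-b^*)(rm-\Lambda)}$. So those with $\varepsilon^{rm-\Lambda}\le(\log n)^{-A}$ are negligible for $A$ large.

In the others, $rm-\Lambda<1$ for large $n$, and (S7) forces $\sum_lr_lm_l=rm$. Thus $I_0$ is empty, and $m_l=0$ unless $r_l=r$. Moreover,

$$
\gamma_{i,k}=\varepsilon^{1-\lambda_{i,k}}\ge\varepsilon^{rm-\Lambda}>(\log n)^{-A}.
$$

Hence every atom in $I_l$ has weight at least $(\log n)^{-A}/C$ in every DC that uses $\theta^0_l$. Since the balls $U_l$ can be taken arbitrarily small, the posterior duplicates.

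**Failure to empty.** Suppose that $1/Z_n=O_P(n^{\kappa'/2})$ for some $\kappa'<\kappa_0$. Choose $\delta>0$ with $(1-\delta)\kappa_0>\kappa'$, and let $t=\varepsilon^{1-\delta}$. Let $\mathcal B_n$ be the event that at most $L_0$ atoms have $\bar\omega_l>t$.

On $\mathcal B_n\cap\mathcal E$, the partition refines $\mathcal C_0$, and each cell $I_1,\dots,I_{L_0}$ contains exactly one such atom. By Lemma A.1, these atoms and all the weights are within $Ct$ of a relabeling of the truth. Keeping one block from each true DC gives $\Pi(\mathcal B_n\cap\mathcal E)\le Ct^{\kappa_0}=o(n^{-\kappa'/2})$. By Lemma A.2(i), the posterior fails to empty.

### D.3 Conclusion

*Proof of Theorem 3.1.* By Section D.2, it is enough to check that $r_lb^*$ is admissible for every $l$.

(a) Proposition B.2(ii) gives $r_l\,b^*(m,r_l)\ge r_l\,b^*(m,r)$.

(b) Proposition B.2(i) gives $\zeta\ge r_l\zeta/r=r_lb^*$.

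(c) Here $r\ge m+\zeta$, so $b^*=\zeta/r\le1/(2m)$. Atoms with $r_l\ge m+\zeta$ are treated as in (b). If $2\le r_l<m+\zeta$, then $c_{m,r_l}\ge\min(m\zeta,r_l-1)=r_l-1\ge r_l/2$, so Proposition B.2(i) suffices. If $r_l=1$, use the value $1/(2m)$ from Proposition B.2(iii). ∎

*Proof of Theorem 3.2.* For emptying, Proposition B.2(i) allows $b_-=\min_lc_{m,r_l}/(mr_l)$. For $b>b^*$, Proposition C.1(ii) gives $\kappa'=\kappa_0-rm(b-b^*)<\kappa_0$. ∎

*Proof of Theorem 3.3.* The function $r\mapsto r^{-1}\min\{1,(r/m)^{1/(d+1)}\}$ is decreasing, so Proposition B.2(iii) allows $b_-=B/C_d$. For $b>C_dB$, Proposition C.1(iii) gives $\kappa'=\kappa_0-rm(b-C_dB)<\kappa_0$. ∎
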